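# An Approximation Scheme for Bayesian Contract Design under Monotone Likelihood Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bayesian contract design (BCD), a principal pays an agent according to the outcome of his work, without seeing his action or his type. Optimal contracts and optimal menus of contracts are hard to approximate. A reduction of Castiglioni, Chen, Li, Xu and Zuo carries this hardness over to agents whose type is a single number.

We show that the classical assumptions of contract theory remove this barrier. Suppose that the outcome distributions are ordered by the monotone likelihood ratio property (MLRP). We give a polynomial-time approximation scheme (PTAS) for single-parameter BCD over contracts that never pay more than the realized reward. We also give a PTAS for multi-parameter BCD over the monotone contracts of Innes. Both schemes are multiplicative, apply to single contracts and to menus, and allow any prior and any numbers of types, actions and outcomes. When payments have no upper bound, we solve single-parameter BCD up to a further loss of an $\epsilon$ fraction of the expected payment.

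Dropping any one assumption of either PTAS makes the problem NP-hard to approximate within $K^{1-\gamma}$ for every $\gamma>0$, where $K$ is the number of types. Our lower bounds also answer the open question of Castiglioni et al.: neither removing limited liability nor assuming full rank restores tractability by itself.

## 1 Introduction

A principal who delegates a task usually faces two kinds of missing information. She cannot see what the agent does (*moral hazard*), and she does not know how able he is (*adverse selection*). Bayesian contract design treats the two together. The agent has one of $K$ types and takes one of $n$ actions, which produces one of $m$ outcomes at random. The principal offers a contract that specifies a payment for each outcome, or a menu of such contracts.

The algorithmic theory of this problem is largely negative. For general, *multi-parameter* types, neither the optimal contract nor the optimal menu has a constant-factor approximation unless P = NP [15, 6, 7]. Alon, Dütting and Talgam-Cohen [1] therefore studied *single-parameter* types, where only the cost per unit of effort is private. By analogy with auctions, one could hope that this case is tractable under a regularity assumption. Castiglioni, Chen, Li, Xu and Zuo [5] showed that regularity of the prior is not enough, by reducing multi-parameter BCD to single-parameter BCD. They then asked which features of the model cause the difficulty.

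Economists place their regularity assumption on the production technology. MLRP says that higher actions make higher outcomes relatively more likely. Since Innes [16], it has been standard to combine MLRP with limited liability on both sides, and often with the requirement that both parties gain from a better outcome. We show that these assumptions make BCD tractable.

### 1.1 Main Result and Techniques

Call a contract *budget-balanced* if its payment always lies between zero and the realized reward. Call it *monotone* if, in addition, both parties' payoffs are nondecreasing in the outcome. Each row below holds both for single contracts and for menus.

| Types | Distributions | Contracts | Result |
|---|---|---|---|
| single-parameter | MLRP | budget-balanced | **PTAS** (Theorem 4.1) |
| multi-parameter | MLRP | monotone | **PTAS** (Theorem 4.1) |
| single-parameter | MLRP | nonnegative | **PTAS up to $\epsilon\cdot$payment** (Theorem 4.2) |
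| single-parameter | arbitrary | monotone or budget-balanced | $K^{1-\gamma}$-hard (Theorem 5.1) |
| multi-parameter | MLRP | budget-balanced | $K^{1-\gamma}$-hard (Theorem 5.1) |
| single-parameter | MLRP | nonnegative or unrestricted | $K^{1-\gamma}$-hard (Theorem 5.1) |

In the multi-parameter rows, MLRP means that the distributions available to all types lie in one likelihood-ratio order. This holds, for example, when type and effort jointly determine the success parameter of a binomial outcome.

To our knowledge, these are the first multiplicative approximation schemes for deterministic BCD that leave the prior, $K$, $n$ and $m$ unrestricted. The first and fifth rows also separate single-parameter from multi-parameter design, as hoped for in [1].

The main step is a structural result that does not involve types at all. Under MLRP, the vectors of expected payoffs generated by *all* contracts, or by all menus, can be approximated by the paths of one layered graph of polynomial size. We call this graph a *sketch*. Its error is multiplicative in every coordinate, which matters because payoffs can span many exponentially separated scales.

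The obstacle is that a payment intended for one action changes the value of every other action. We use MLRP to certify all of these effects with a constant number of local conditions per action, in such a way that errors do not accumulate. A dynamic program then optimizes over paths.

### 1.2 Additional Discussion on Related Works

Exact algorithms are known for a constant number of types [15], for single contracts with a constant number of outcomes [15, 6], and for single-parameter menus with a constant number of actions [1]. Menus of randomized contracts can be optimized efficiently [7]. All contracts in this paper are deterministic.

The closest algorithmic result is the additive PTAS of Bernasconi, Castiglioni and Celli [3] for a single contract with single-parameter types. It does not need MLRP, but its error is measured against the largest reward, which can be exponentially larger than the optimum. Linear contracts give constant factors when there is enough uncertainty about the type [2]. In general they lose a factor $\Omega(n)$, even under MLRP [12].

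In economics, Gottlieb and Moreira [14] show that a single debt contract is optimal among monotone contracts under MLRP and an additional multiplicative separability condition. Chade and Swinkels [8] give sufficient conditions for solving the two incentive problems separately. We need neither kind of condition.

Our multi-parameter scheme generalizes the PTAS of Chawla, Rezvan, Teng and Tzamos [11] for pricing totally ordered items, which is the case of observable actions. Lemma 4.5(b) adapts their idea of adding up revenue over separate price scales. We also use the Neyman–Pearson property of threshold contracts, as in [16], and the standard discount that repairs approximate incentives [10, 13]. Our lower bounds build on Briest's pricing reduction [4], the graph products of Chalermsook, Laekhanukit and Nanongkai [9], and the exponential scales of [5].

## 2 Preliminaries: Bayesian Contract Design under MLRP

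Outcome $j\in[m]$ has reward $r_j$, where $0\le r_1\le\dots\le r_m\le1$. Action $a\in[n]$ has outcome distribution $F_a$, the $a$-th row of a matrix $F$, and expected reward $R_a=F_ar$. Type $\theta\in[K]$ has probability $\mu_\theta$ and a cost vector $c^\theta\ge0$ with at least one zero entry. The input has bit length $N$.

A menu is a finite set $P$ of contracts $p\in\mathbb R^m$, and a single contract is a menu of size one. Its *payment vector* is $t(a)=\max_{p\in P}F_ap$. Type $\theta$ takes an action $a_\theta$ that maximizes $t(a)-c^\theta_a$, breaking ties in favor of the principal. Define
$$U(P)=\sum_\theta\mu_\theta\big(R_{a_\theta}-t(a_\theta)\big),\qquad \mathrm{Pay}(P)=\sum_\theta\mu_\theta\,t(a_\theta).$$
Assigning each type his favorite contract gives an exactly incentive-compatible mechanism.

For budget-balanced contracts, this model includes type-dependent matrices. We list the rows of all types in $F$ and give each type cost $2$ on the rows he does not own.

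**MLRP.** A nonnegative matrix $A$ is *TP2* if $A_{a,j}A_{b,k}\ge A_{a,k}A_{b,j}$ whenever $a<b$ and $j<k$. An instance satisfies MLRP if $F$ is TP2.

In a single-parameter instance, every $c^\theta$ is a multiple of one effort vector. As usual, MLRP then also requires effort to be nondecreasing in $a$. Such types, once sorted, are *single-crossing*: $c^\theta_b-c^\theta_a$ is nonincreasing in $\theta$ for all $a<b$. Our algorithms use only this weaker property.

**Contracts as prices.** We call $q(a)=R_a-t(a)$ the *price* of action $a$, and $w_\theta(a)=R_a-c^\theta_a$ its surplus. The agent maximizes $w_\theta-q$, and the principal earns the price.

A budget-balanced contract has the form $r_j-p_j=r_jx_j$ with $x\in[0,1]^m$. A monotone contract has the form $r_j-p_j=\sum_{k\le j}(r_k-r_{k-1})x_k$ with $x\in[0,1]^m$ and $r_0=0$. In both cases the price vector is $Ax$, where respectively
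$$A_{a,j}=F_{a,j}r_j\qquad\text{and}\qquad A_{a,k}=(r_k-r_{k-1})\sum_{j\ge k}F_{a,j}.\tag{1}$$

Products of TP2 matrices are TP2 by the Cauchy–Binet formula [17]. Hence both matrices in (1) are TP2 under MLRP. The second has nondecreasing columns, because MLRP implies first-order stochastic dominance.

**Fact 2.1.** *Let $A$ be positive and TP2. Let $z$ be nonnegative up to some index and nonpositive after it. If $A_bz\ge0$, then $A_az\ge0$ for all $a\le b$.*

*Proof.* Let $k$ be an index at the sign change. The ratio $A_{a,j}/A_{b,j}$ is nonincreasing in $j$, so $A_{a,j}z_j\ge(A_{a,k}/A_{b,k})A_{b,j}z_j$ for every $j$. Sum over $j$. ∎

Reversing the order of both actions and outcomes preserves TP2. We call the resulting version of a statement its *mirror*.

## 3 Warm-up: Sketching Menus with Threshold Contracts

Let $A\in[0,1]^{n\times m}$ be TP2 and put $\mathrm{One}(A)=\{Ax:x\in[0,1]^m\}$. Let $\mathrm{Min}(A)$ and $\mathrm{Max}(A)$ consist of the coordinatewise minima and maxima of finitely many vectors in $\mathrm{One}(A)$. For the matrices in (1), $\mathrm{Min}(A)$ is the set of price vectors of menus. We begin with this family because it has the simplest sketch.

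Two nonnegative vectors $q,q'$ are *$(\delta,\zeta)$-close* if $q\le(1+\delta)q'+\zeta$ and $q'\le(1+\delta)q+\zeta$.

**Definition 3.1.** Consider a directed graph with layers $1,\dots,n$ and a nonnegative label on each vertex. Each path through all layers has a label vector $\ell\in\mathbb R^n$. The graph is a *$(\delta,\zeta)$-sketch* of one of the three families if:

- **Completeness.** Every member of the family is $(\delta,\zeta)$-close to the label vector of some path.
- **Soundness.** From any path we can efficiently compute a member that is $(\delta,\zeta)$-close to its label vector, together with the vectors $x$ that generate this member.

A family *has small sketches* if a sketch can be built in time $B^{\tilde O(1/\delta^2)}$, where $B$ is the bit length of $A$ and $\zeta$.

**Conventions.** We may assume that $A$ is positive. To see this, suppose $A\ne0$ and multiply it on both sides by the TP2 matrices $(\eta^{|i-j|})$, with $\eta=\zeta/(4nm^2)$. In completeness proofs we may also raise every $x_j$ to at least $\eta$. Together these changes move each coordinate of $Ax$ by at most $\zeta/2$.

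It then suffices to obtain multiplicative error $1+O(\delta)$ for small $\delta$, and to rescale $\delta$. Put
$$\rho=1+\delta,\qquad L=1+\lceil\log_\rho(2/\delta^2)\rceil.$$
All values that we round lie within $2^{\pm\mathrm{poly}(B,1/\delta)}$. A *grid value* is an integer power of $\rho$ in this range, so there are polynomially many grid values.

**Windows.** We will twice encode a vector by a sequence of terms attached to increasing actions, with each term drawn from a set of polynomial size. Suppose that each validity condition, and the label of each action, involves only the $W$ nearest terms on either side. Let a vertex in layer $a$ be a valid window of the $W$ terms on either side of $a$, padded with blanks at the ends. Join consistent windows in adjacent layers. The paths of this graph correspond to the valid sequences, and its size is $\mathrm{poly}(B,1/\delta)^{W}$.

**Lemma 3.2.** *$\mathrm{Min}(A)$ has small sketches.*

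*Proof.* For $\sigma\in[0,m]$, define the *threshold vector* $u^\sigma$ by $u^\sigma_j=\min\{1,\max\{0,\sigma-m+j\}\}$. It fills the coordinates from the top. The function $f_b(\sigma)=A_bu^\sigma$ is continuous and strictly increasing.

Apply Fact 2.1 to $x-u^\sigma$, and to $\lambda u^\sigma-u^{\sigma'}$ with $\lambda\in[0,1]$. For $x\in[0,1]^m$ and $\sigma'<\sigma$, this gives
$$A_bx\ge f_b(\sigma)\ \Longrightarrow\ A_ax\ge f_a(\sigma)\ \text{ for all }a\le b,\tag{2}$$
$$f_b(\sigma')/f_b(\sigma)\ \text{ is nondecreasing in }b.\tag{3}$$

**Construction.** A *staircase* consists of actions $0=b_0<b_1<\dots<b_s=n$ and thresholds $\sigma_1\ge\dots\ge\sigma_s$, such that each $f_{b_{i-1}+1}(\sigma_i)$ is a grid value. It defines $q^+(b)=f_b(\sigma_i)$ for $b\in(b_{i-1},b_i]$. Set $\sigma_h=0$ for $h>s$.

A vector $x\in[0,1]^m$ *passes the test* at $a\in(b_{i-1},b_i]$ if
$$A_{b_h}x\ge f_{b_h}(\sigma_h)\ \text{ for } i\le h\le\min\{s,i+L-1\},\qquad\text{and}\qquad x\ge u^{\sigma_{i+L}}.$$
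This implies $A_bx\ge q^+(b)$ for every $b\ge a$. The next $L$ steps are covered by (2), and all later steps are covered by the last condition.

A mirrored staircase likewise defines a vector $q^-$, and a test at $a$ which implies $A_bx\ge q^-(b)$ for every $b\le a$.

Given a staircase and a mirrored staircase, put $\ell=\min\{q^+,q^-\}$. Call the pair valid if, for every $a$, some $x^a$ passes both tests at $a$ and has $A_ax^a\le\rho^4\ell(a)$. This condition is a linear program that involves $O(L)$ nearby terms. We take the window graph of the valid pairs.

**Soundness.** Every $x^a$ satisfies $Ax^a\ge\ell$. Hence $\ell\le\min_aAx^a\le\rho^4\ell$.

**Completeness.** Let $q=\min_{x\in X}Ax$, and define $\sigma(b)$ by $f_b(\sigma(b))=q(b)$. Applying (2) to each $x\in X$ shows that $\sigma(b)$ is nonincreasing.

Given $b_{i-1}<n$, let $b=b_{i-1}+1$. Choose $\sigma_i$ so that $f_b(\sigma_i)$ is a grid value in $[q(b)/\rho^2,q(b)/\rho]$. Let $b_i$ be the last action with $\sigma(b_i)\ge\sigma_i$. For $b'\in[b,b_i]$, (3) gives
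$$q(b')\ge f_{b'}(\sigma_i)\ge\rho^{-2}f_{b'}(\sigma(b))\ge\rho^{-2}q(b').$$
Build the mirrored staircase in the same way. Then $q/\rho^2\le\ell\le q$.

At $b=b_i+1$ we have $f_b(\sigma_{i+1})\le q(b)/\rho<f_b(\sigma_i)/\rho$. By (3), $f_a(\sigma_{i+1})\le f_a(\sigma_i)/\rho$ at every earlier action $a$. So for $a\in(b_{i-1},b_i]$,
$$f_a(\sigma_{i+L})\le\rho^{-L}q(a)\le\delta q(a).$$

Take $x\in X$ with $A_ax=q(a)$. Let $x^a$ be the coordinatewise maximum of $x$, $u^{\sigma_{i+L}}$ and the corresponding mirrored threshold vector. It passes both tests, and $A_ax^a\le(1+2\delta)q(a)\le\rho^4\ell(a)$. ∎

## 4 An Approximation Scheme for BCD under MLRP

**Theorem 4.1.** *Assume MLRP and let $\epsilon\in(0,1)$. A $(1-\epsilon)$-approximation to the optimal single contract (resp. menu) can be computed in time $N^{\tilde O(1/\epsilon^4)}$ in each of these settings:*

*(a) single-crossing types and budget-balanced contracts;*

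*(b) arbitrary multi-parameter types and monotone contracts.*

The next theorem uses the contract space of [1, 5], in which payments only have to be nonnegative.

**Theorem 4.2.** *Assume MLRP and single-crossing types. In time $N^{\tilde O(1/\epsilon^4)}$ we can compute a nonnegative single contract (resp. menu) $P$ such that*
$$U(P)\ge(1-\epsilon)\big(U(P^*)-\epsilon\,\mathrm{Pay}(P^*)\big)$$
*for every nonnegative single contract (resp. menu) $P^*$.*

### 4.1 Implications of Theorems 4.1 and 4.2

**A separation.** With MLRP and budget-balanced contracts, single-parameter BCD has a PTAS, while multi-parameter BCD has no constant-factor approximation unless P = NP (Theorem 5.1). Under the same assumption, this class therefore admits no approximation-preserving reduction of the kind given in [5].

**Uncapped payments.** Theorem 4.2 is a PTAS on instances where an optimal design leaves the principal at least a fixed fraction of the expected reward. Under MLRP, a PTAS for single-parameter BCD can thus fail only when this profit margin tends to zero.

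**No FPTAS in setting (b).** Pricing items for a unit-demand buyer with values $v_1\le\dots\le v_n\le V$ is strongly NP-hard and has no FPTAS unless P = NP [11]. To embed this problem, let action $i\in\{0,\dots,n\}$ surely yield reward $iV$ at cost $iV-v_i$, where $v_0=0$. Monotone contracts and menus then give exactly the price vectors with $q(0)=0$ and increments in $[0,V]$. These include an optimal pricing. We do not know whether setting (a) has an FPTAS.

### 4.2 Proof Overview and Main Arguments

Besides Lemma 3.2, we need sketches for the other two families and a way to optimize over paths. The following three lemmas are proved in Sections 4.3–4.5.

**Lemma 4.3.** *$\mathrm{One}(A)$ has small sketches.*

**Lemma 4.4.** *$\mathrm{Max}(A)$ has small sketches.*

Let $\mathrm{Rev}(q)$ be the principal's utility under prices $q$. Call action $a$ *$\delta$-best* for $\theta$ under $q$ if $w_\theta(a)-q(a)\ge w_\theta(b)-q(b)-\delta q(a)$ for all $b$.

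**Lemma 4.5.** *Let $G$ be a layered graph.*

*(a) Suppose that types are single-crossing and each vertex carries a payment and a gain. On a path, each type picks the vertex that maximizes payment minus cost, breaking ties by gain. A path of maximum expected gain can be found in polynomial time.*

*(b) Suppose that labels are positive and nondecreasing along paths. Suppose also that they take $M$ values, any two of which differ by a factor of at least $\rho$. For arbitrary types, in time $\mathrm{poly}(|G|,N)(nM)^{O(L)}$ we can find a path with labels $q$, and $\delta$-best actions $a_\theta$ under $q$, such that*
$$\sum_\theta\mu_\theta q(a_\theta)\ge(1-\delta)\max_{\text{paths }\ell}\mathrm{Rev}(\ell).$$

Close price vectors can induce very different actions. A small discount repairs this.

**Claim 4.6.** *Let $q,q'$ be $(\alpha^2,\zeta)$-close, and let $a$ be $\alpha^2$-best for $\theta$ under $q$. Every best response $b$ of $\theta$ to $(1-\alpha)q'$ satisfies*
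$$(1-\alpha)q'(b)\ge(1-5\alpha)q(a)-3\zeta/\alpha.$$

*Proof.* If $q(b)\ge q(a)$, this follows from closeness. Otherwise $|q'-q|\le\alpha^2q(a)+\zeta$ at both $a$ and $b$, so
$$w_\theta(a)-q'(a)\ge w_\theta(b)-q'(b)-3\alpha^2q(a)-2\zeta.$$
Adding $w_\theta(b)-(1-\alpha)q'(b)\ge w_\theta(a)-(1-\alpha)q'(a)$ gives
$$q'(b)\ge q'(a)-3\alpha q(a)-2\zeta/\alpha\ge(1-4\alpha)q(a)-3\zeta/\alpha.$$
Multiply by $1-\alpha$. ∎

**Proof of Theorem 4.1.** For a fixed assignment of actions to types, the design problem is a linear program. Hence, as in [5], the optimum $\mathrm{OPT}$ is either $0$ or at least $2^{-\mathrm{poly}(N)}$. Prices are nonnegative, so the first case is trivial.

Put $\alpha=\epsilon/12$ and $\delta=\alpha^2/3$. Take $A$ from (1), and build a $(\delta,\zeta)$-sketch of $\mathrm{One}(A)$ for single contracts or of $\mathrm{Min}(A)$ for menus.

In setting (b), every member of the family is nondecreasing. Replace each label by the largest label seen so far on the path, rounded up to the form $\zeta\rho^i$ with $i\ge0$, and store this value in the vertex. The result is an $(\alpha^2,3\zeta)$-sketch to which Lemma 4.5(b) applies.

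In both settings, multiply all labels by $1-\alpha$. By completeness and Claim 4.6, some path now has revenue at least $(1-5\alpha)\mathrm{OPT}-9\zeta/\alpha$. Run Lemma 4.5 with the labels as prices. In part (a), the gain of a vertex is its label and the payment is $R_a$ minus its label.

By soundness we can compute a feasible price vector $q$ such that $(1-\alpha)q$ is $(\alpha^2,3\zeta)$-close to the labels of the returned path. Output the design with prices $(1-\alpha)^2q$, obtained by scaling its vectors $x$. By Claim 4.6 again, its utility is at least
$$(1-5\alpha)^2(1-\delta)\,\mathrm{OPT}-18\zeta/\alpha.$$
For $\zeta=\alpha^22^{-\mathrm{poly}(N)}$, this is at least $(1-\epsilon)\mathrm{OPT}$. ∎

**Proof of Theorem 4.2.** For a payment vector $t$, let $V_\kappa(t)=\sum_\theta\mu_\theta(R_{a_\theta}-\kappa\,t(a_\theta))$, where ties between best responses favor this objective. Let $t^*$ maximize $V_{1+\epsilon}$ over feasible designs, with value $V^*$. It suffices to obtain utility $(1-\epsilon)V^*$.

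We may assume that $1/\epsilon$ is an integer. By the same linear programming argument, $V^*$ is $0$ or at least $2^{-\mathrm{poly}(N,1/\epsilon)}$, and it is attained with payments at most $2^{\mathrm{poly}(N,1/\epsilon)}$. After scaling, Lemma 4.3 or 4.4 with $A=F$ gives a $(\delta,\zeta)$-sketch of the payment vectors of designs within this bound. Take $\alpha=\epsilon/3$ and $\delta=\alpha^2/2$.

We first prove a version of Claim 4.6 for payments. Let $\kappa\in[1,2]$, let $(1-\alpha^2)t-\zeta\le t'\le t+\zeta$, and put $t''=(1-\alpha)t'+\alpha R/\kappa$. Let $a$ and $b$ be best responses of one type to $t$ and $t''$. Then $t''(b)-t(b)\ge t''(a)-t(a)$. Since $t''-t=(t'-t)+(\alpha/\kappa)(R-\kappa t')$, we get
$$R_b-\kappa t'(b)\ge R_a-\kappa t'(a)-(\kappa/\alpha)\big(\alpha^2t(a)+2\zeta\big).$$
Also $R-\kappa t''=(1-\alpha)(R-\kappa t')$. Therefore
$$V_\kappa(t'')\ge(1-\alpha)V_{\kappa(1+\alpha)}(t)-6\zeta/\alpha.\tag{4}$$

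Give a path with labels $\ell$ the payments $\hat t=(1-\alpha)\ell/\rho+\alpha R/(1+\alpha)$, and maximize $V_{1+\alpha}(\hat t)$ using Lemma 4.5(a). Apply (4) with $t=t^*$, $t'=\ell/\rho$ and $\kappa=1+\alpha$, for a path close to $t^*$. This shows that the maximum is at least $(1-\alpha)V^*-6\zeta/\alpha$.

Let $\tilde t$ be a feasible payment vector close to the labels of the maximizing path. Apply (4) again with $t=\hat t$, $\kappa=1$ and
$$t'=(1-\alpha)\tilde t/\rho^2+\alpha R/(1+\alpha).$$
The resulting $t''$ is feasible, since each contract is scaled and a positive multiple of $r$ is added. Its utility is at least $(1-\alpha)^2V^*-12\zeta/\alpha$. Choose $\zeta=2^{-\mathrm{poly}(N,1/\epsilon)}$, and return the better of this design and the zero contract. ∎

### 4.3 Proof of Lemma 4.3

We cut a contract into pieces so that each action depends essentially on only three of them.

**Construction.** A *piece* is a vector in $[0,1]^m$ supported on an interval of outcomes. This interval must split into at most $2/\delta^2+1$ subintervals, on each of which the vector is a constant grid value. There are $B^{\tilde O(1/\delta^2)}$ pieces.

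A *chain* is a sequence $(a_1,y_1),\dots,(a_s,y_s)$, where $a_1<\dots<a_s$ are actions and the $y_i$ are pieces with disjoint supports in increasing order. Put $y_i=0$ for $i\notin[s]$, and $z_i=y_{i-1}+y_i$. We require
$$\max\{A_{a_i}y_{i-2},\,A_{a_i}y_{i+1}\}\le30\delta\,A_{a_i}z_i\qquad\text{for all }i\in[s].\tag{5}$$
If exactly $i$ of the actions $a_k$ are at most $b$, set $\ell(b)=A_b(y_{i-1}+y_i+y_{i+1})$. We take the window graph of the chains. Each window holds a constant number of pieces.

**Soundness.** Let $y=\sum_ky_k\in[0,1]^m$, and fix $b$ and $i$ as above. For $k>i$, (5) and Fact 2.1 give $A_by_{k+1}\le30\delta A_bz_k$. For $k\le i$, the mirror gives $A_by_{k-2}\le30\delta A_bz_k$. Summing over $k$ yields
$$0\le A_by-\ell(b)\le60\delta\,A_by.$$

**Completeness.** Let $q=Ax$ with $x\in[\eta,1]^m$. Define distributions over outcomes by $\pi_a(j)=A_{a,j}x_j/q(a)$. For $a\le b$, the ratio $\pi_b/\pi_a$ is nondecreasing. The *core* of action $a$ is the interval
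$$\{j:\ \pi_a([1,j])>\delta\ \text{ and }\ \pi_a([j,m])>\delta\}.$$
It has $\pi_a$-mass at least $1-2\delta$, and both of its endpoints are nondecreasing in $a$.

Choose an inclusion-minimal set of actions $a_1<\dots<a_s$ whose cores $C_i=[l_i,h_i]$ cover the union of all cores. By minimality, both endpoints strictly increase with $i$, and $h_i<l_{i+2}$. Put $C_0=\emptyset$. The intervals $S_i=C_i\setminus C_{i-1}$ partition the union, and $C_i\subseteq S_{i-1}\cup S_i$.

Split $S_i$ greedily from the left into maximal intervals that are singletons or have $\pi_{a_i}$-mass at most $\delta^2$. Any two consecutive intervals have total mass above $\delta^2$, so there are at most $2/\delta^2+1$ of them. On each interval, replace $x$ by its average with weights $A_{a_i,j}$. Let $\bar y_i$ be the resulting vector on $S_i$. Round its entries down to grid values to get a piece $y_i$.

We claim that for every action $b$,
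$$\sum_i\big|A_by_i-q(b)\pi_b(S_i)\big|\le13\delta\,q(b).\tag{6}$$

First consider $i$ with $a_i\le b$, and let $g=\pi_b/\pi_{a_i}$. Take one interval $J$ of the split. Both before and after averaging, its contribution to the price of $b$ is $q(b)\pi_{a_i}(J)$ times an average of $g$ over $J$. The change is therefore at most $\delta^2q(b)(\max_Jg-\min_Jg)$, and it is zero for a singleton. Since $g$ is nondecreasing, these bounds telescope:
$$\big|A_b\bar y_i-q(b)\pi_b(S_i)\big|\le\delta^2q(b)\,g(h_i).\tag{7}$$

Let $E_i=[h_i,h_{i+2}]$, where $h_{s+1}=h_{s+2}=m$. We show that $\pi_{a_i}(E_i)\ge\delta/2$. If $i+2>s$, this follows from the definition of the core. Otherwise, conditioning on $[h_i,m]$ preserves the likelihood-ratio order, so
$$\frac{\pi_{a_i}(E_i)}{\pi_{a_i}([h_i,m])}\ge\frac{\pi_{a_{i+2}}(E_i)}{\pi_{a_{i+2}}([h_i,m])}\ge\pi_{a_{i+2}}(C_{i+2})\ge\frac12.$$

It follows that $g(h_i)\le\pi_b(E_i)/\pi_{a_i}(E_i)\le2\pi_b(E_i)/\delta$. Each outcome lies in at most three of the sets $E_i$. Hence the bounds (7) sum to at most $6\delta q(b)$. The mirror argument gives another $6\delta q(b)$ for the indices with $a_i>b$, and rounding adds at most $\delta q(b)$. This proves (6).

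The sets $S_i$ cover the core of $b$, so (6) gives $|A_by-q(b)|\le15\delta q(b)$. At $b=a_i$, it also gives $A_{a_i}z_i\ge(1-15\delta)q(a_i)\ge q(a_i)/2$, while each of $y_{i-2}$ and $y_{i+1}$ contributes at most $15\delta q(a_i)$. Thus (5) holds. By the soundness bound, the labels of this chain are within a factor $1+O(\delta)$ of $q$. ∎

### 4.4 Proof of Lemma 4.4

Here we must certify that the contract meant for one action does not overpay any other action. We carry an upper bound on all earlier contracts along the path, and another on all later contracts.

**Construction.** A *line of slope $k$* is a positive multiple of the $k$-th column of $A$. A *segment* is a line that takes a grid value at some action, restricted to an interval of actions and set to zero elsewhere. A *barrier* is the maximum of at most $L^2+2$ segments.

A vertex in layer $a$ is a pair of barriers $(B_a^+,B_a^-)$, with label $\ell(a)=\max\{B_a^+(a),B_a^-(a)\}$. We include the vertex if some $y^a\in[0,1]^m$ satisfies the linear program
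$$Ay^a\le B_a^+\text{ on }[a,n],\qquad Ay^a\le B_a^-\text{ on }[1,a],\qquad A_ay^a\ge(1-6\delta)\ell(a).$$
We join vertices in adjacent layers if $B_a^+\le B_{a+1}^+$ on $[a+1,n]$ and $B_{a+1}^-\le B_a^-$ on $[1,a]$.

**Soundness.** Along a path, every $y^a$ satisfies $Ay^a\le\ell$. Hence $(1-6\delta)\ell\le\max_aAy^a\le\ell$.

**Completeness.** Let $q=\max_{x\in X}Ax$, and round $q$ up to grid values to get $t$. For each $a$, choose $x^a\in X$ with $A_ax^a=q(a)$. Let $[l_a,h_a]$ be the core of $a$ under $x^a$, as in Section 4.3, and let $y^a$ be the restriction of $x^a$ to this core. Then $Ay^a\le t$ and $A_ay^a\ge(1-2\delta)q(a)$.

We will construct barriers $B_a^+\le\rho^3t$ that satisfy the edge conditions and have $Ay^a\le B_a^+$ on $[a,n]$. The mirror argument supplies the $B_a^-$. Together they form a path with $(1-2\delta)q\le\ell\le\rho^4q$, because $(1-2\delta)\rho^{-4}\ge1-6\delta$.

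Let $k(a)=\max_{a'\le a}h_{a'}$. Let $\lambda_a$ be the highest line of slope $k(a)$ that is at most $t$ on $[a,n]$, and let $\beta_a\ge a$ be an action at which $\lambda_a$ equals $t$. These lines have four properties.

**(P1)** *For $a\le a'$, the ratio $\lambda_{a'}/\lambda_a$ is nondecreasing. Hence $\lambda_a\le\lambda_{a'}$ on $[\beta_{a'},n]$. If also $a'\le\beta_a$, then $\lambda_{a'}\le\lambda_a$ on $[1,\beta_a]$.*

The first statement is TP2. The others follow by comparing the two lines at $\beta_{a'}$ and at $\beta_a$.

**(P2)** *The ratio $A_by^a/\lambda_a(b)$ is nonincreasing in $b$.*

This holds because $y^a$ is supported on outcomes at most $k(a)$.

**(P3)** *$\lambda_a(a)\ge\delta^2t(a)/2$.*

For all $a$ and $b$ we have $q(b)\ge A_bx^a\ge\delta q(a)A_{b,h_a}/A_{a,h_a}$. To see this, keep only the outcomes $j\ge h_a$ if $b\ge a$, and only the outcomes $j\le h_a$ otherwise. Now let $k=k(a)=h_{a'}$ with $a'\le a$. Using this bound twice and then TP2,
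$$t(b)\ge\delta q(a')\frac{A_{b,k}}{A_{a',k}}\ge\delta^2q(a)\frac{A_{a',h_a}}{A_{a,h_a}}\cdot\frac{A_{b,k}}{A_{a',k}}\ge\delta^2q(a)\frac{A_{b,k}}{A_{a,k}}.$$
Thus $\lambda_a(a)\ge\delta^2q(a)\ge\delta^2t(a)/2$.

**(P4)** *Let $a_1<\dots<a_r$. If each $j<r$ has an action $s_j\ge a_r$ with $\lambda_{a_{j+1}}(s_j)\le\lambda_{a_j}(s_j)/\rho$, then $r\le L$.*

By (P1), the same inequalities hold at $a_r$. So $\lambda_{a_r}(a_r)\le\rho^{1-r}t(a_r)$, and (P3) gives the bound.

For $a\le b$, define the *level* of $(a,b)$ as the integer $i$ with
$$\rho^i\le\min_{s\in[a,b]}t(s)/\lambda_a(s)<\rho^{i+1}.$$
By (P3), $0\le i<L$. By (P2),
$$A_by^a\le\rho^{i+1}\lambda_a(b).\tag{8}$$
We now cover the right side of (8) at each level.

**Levels $i\ge2$.** Fix $i$. Let $d(a)$ be the first $s\ge a$ with $t(s)<\rho^i\lambda_a(s)$. Let $e(a)$ be the first $s\ge a$ with $t(s)<\rho^{i-1}\lambda_a(s)$. Then $d(a)\le e(a)\le\beta_a$.

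Scan the actions in increasing order. Select $a$ if $d(a)>a$ and $d(a)>e(a')$ for every previously selected $a'$. For each selected $a$, create the segment $\rho^{i+1}\lambda_a$ on $[a,e(a))$. This segment is at most $\rho^2t$.

Suppose that $(a,b)$ has level $i$, so that $b<d(a)$. Then some selected $a'\le a$ has $d(a)\le e(a')\le\beta_{a'}$. Its segment contains both $a$ and $b$. By (P1) and (8), the segment is at least $A_by^a$ at $b$.

Next, suppose that the segments of $a_1<\dots<a_r$ share an action. For $j<r$, the action $s_j=e(a_j)$ satisfies $a_r<s_j<d(a_{j+1})$. Hence
$$\rho^i\lambda_{a_{j+1}}(s_j)\le t(s_j)<\rho^{i-1}\lambda_{a_j}(s_j).$$
By (P4), $r\le L$.

**Levels $0$ and $1$.** Partition the actions from the left into groups $[p,p']$. Given $p$, let $p'$ be the largest action in $[p,\beta_p]$ with $\lambda_{p'}(\beta_p)\ge t(\beta_p)/\rho$. Let $G_p$ be the maximum of two segments: $\rho^3\lambda_p$ on $[p,n]$ and $\rho^3\lambda_{p'}$ on $[p',n]$. Then $G_p\le\rho^3t$.

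For $a\in[p,p']$, (P1) gives $\lambda_a\le\lambda_p$ up to $\beta_p$. At $\beta_p$ we have $\lambda_a\le t\le\rho\lambda_{p'}$, and by (P1) the inequality $\lambda_a\le\rho\lambda_{p'}$ persists afterwards. Thus $\rho^2\lambda_a\le G_p$ on $[a,n]$, which covers (8) at levels $0$ and $1$.

By (P1), every later group $\tilde p$ satisfies $G_p\le G_{\tilde p}$ on $[\beta_{\tilde p},n]$. Call group $p$ *live* at $a$ if $p\le a$ and no later group has $\beta_{\tilde p}\le a$. The group containing $a$ is live at $a$. If a group ceases to be live at $a$, it is dominated on $[a,n]$ by the last group with $\beta_{\tilde p}\le a$, and that group is live.

Let $p_1<\dots<p_r$ be live at $a$. For $j\ge2$ we have $\beta_{p_j}>a$. For $2\le j<r$, the maximality of $p_j'$ then gives $\lambda_{p_{j+1}}(\beta_{p_j})<\lambda_{p_j}(\beta_{p_j})/\rho$. By (P4), $r\le L+1$.

**The barriers.** Let $B_a^+$ be the maximum of the segments of level at least $2$ that contain $a$, and of the vectors $G_p$ for groups live at $a$. It uses at most $(L-2)L+2(L+1)=L^2+2$ segments and is at most $\rho^3t$. It dominates $Ay^a$ on $[a,n]$. Anything dropped between $a$ and $a+1$ has either ended or is dominated on $[a+1,n]$, so the edge conditions hold. ∎

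### 4.5 Proof of Lemma 4.5

**Part (a).** Break any remaining ties toward the larger action. All types then use the same tie-breaking order. So if a type prefers a later vertex to an earlier one, every higher type does too. The choices $v_1,\dots,v_K$ therefore appear in order along the path.

Conversely, take vertices $v_1,\dots,v_K$ in order along a path, and let $v_0$ and $v_{K+1}$ be its ends. Suppose that each $v_\theta$ is the favorite of type $\theta$ on the subpath from $v_{\theta-1}$ to $v_{\theta+1}$. We claim that it is his favorite on the whole path. Let $v$ lie beyond $v_{\theta+1}$. By downward induction, type $\theta+1$ prefers $v_{\theta+1}$ to $v$. Hence so does type $\theta$, and he likes $v_\theta$ at least as much as $v_{\theta+1}$. Earlier vertices are symmetric.

Call $(v_\theta,v_{\theta+1})$ *compatible* if some path from the first to the second contains no vertex that $\theta$ prefers to $v_\theta$, and none that $\theta+1$ prefers to $v_{\theta+1}$. This is a reachability test, as are the conditions before $v_1$ and after $v_K$. A dynamic program over the pairs $(\theta,v_\theta)$ now maximizes the expected gain.

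**Part (b).** Fix a path with labels $q$. Call $a$ a *local choice* of $\theta$ if both of the following hold:

1. Among the actions $b$ with $\delta q(a)\le q(b)\le q(a)/\delta$, action $a$ maximizes $w_\theta-q$, with ties broken toward the larger action.
2. For every $b$ with $q(b)<\delta q(a)$, we have $w_\theta(a)-q(a)\ge w_\theta(b)-\delta q(a)$.

Let $\mathrm{Loc}(q)$ be the expected total price of all local choices. The true choice of each type is a local choice, so $\mathrm{Loc}(q)\ge\mathrm{Rev}(q)$.

By condition 1, the prices of two local choices of one type differ by a factor greater than $1/\delta$. The most expensive local choices $a_\theta$ therefore satisfy $\sum_\theta\mu_\theta q(a_\theta)\ge(1-\delta)\mathrm{Loc}(q)$. Moreover, the true choice either equals $a_\theta$ or has price below $\delta q(a_\theta)$. By condition 2, $a_\theta$ is $\delta$-best.

It remains to maximize $\mathrm{Loc}$. Split $q$ into runs of equal labels. Whether $a$ is a local choice depends only on the values and endpoints of its own run and of the $L$ runs on either side. In particular, condition 2 uses only the set of cheaper actions, which is an initial interval, and not their prices. The dynamic program stores the current vertex and the last $2L+2$ runs. It adds the contribution of a run once $L$ further runs are complete, or when the path ends. ∎

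## 5 When Does the Hardness Return?

Castiglioni et al. [5] solve single-parameter BCD in polynomial time when $F$ has rank $n$ and limited liability is removed. They ask whether either change suffices alone. Parts (iii) and (iv) below show that neither does, even under MLRP. Part (ii) is essentially the known hardness of unit-demand pricing [4, 9].

**Theorem 5.1.** *For every $\gamma>0$, the optimal single contract and the optimal menu are NP-hard to approximate within a factor $K^{1-\gamma}$ in each of these settings:*

*(i) single-parameter types, arbitrary $F$, and monotone or budget-balanced contracts;*

*(ii) multi-parameter types, MLRP, and budget-balanced contracts;*

*(iii) single-parameter types, MLRP, $F$ of rank $n$, and nonnegative contracts;*

*(iv) single-parameter types, MLRP, and arbitrary real payments, subject to nonnegative expected utility for each type.*

*In (i), (iii) and (iv), the prior is regular in the sense of [5].*

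### 5.1 Proof of Theorem 5.1

Let $H$ be a graph on $[K]$, with closed neighborhoods $\Gamma[j]$ and independence number $\mathrm{ind}(H)$. A *semi-induced matching* is a sequence of pairs $(j_1,i_1),(j_2,i_2),\dots$ such that $i_u\in\Gamma[j_u]$, and $i_u\notin\Gamma[j_v]$ whenever $u<v$. Let $\mathrm{sim}(H)$ be the largest length of such a sequence.

**Lemma 5.2** (following [9])**.** *For every $\gamma\in(0,1/3)$, it is NP-hard to distinguish $\mathrm{ind}(H)\ge K^{1-\gamma}$ from $\mathrm{sim}(H)\le K^{2\gamma}$.*

*Proof.* For a graph $G$ on $\nu$ vertices, it is NP-hard to distinguish $\mathrm{ind}(G)\ge\nu^{1-\gamma}$ from $\mathrm{ind}(G)\le\nu^\gamma$ [18]. Let $G^k$ be the graph on $k$-tuples of vertices in which two tuples are adjacent if their first differing coordinates are adjacent. Then $\mathrm{ind}(G^k)\ge\mathrm{ind}(G)^k$.

Consider a semi-induced matching in $G^k$. Among the pairs whose two first coordinates differ, the tuples $i_u$ have distinct first coordinates. So there are at most $\nu$ such pairs. The common first coordinates of the other pairs form an independent set in $G$, and the pairs with a given first coordinate yield a semi-induced matching in $G^{k-1}$. Hence
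$$\mathrm{sim}(G^k)\le\nu+\mathrm{ind}(G)\,\mathrm{sim}(G^{k-1}),$$
and so $\mathrm{sim}(G^k)\le(k\nu+1)\,\mathrm{ind}(G)^k$. Take $H=G^k$ with $k=\lceil2/\gamma\rceil$. ∎

In each setting, we will show that some single contract earns at least $Z\cdot\mathrm{ind}(H)/3$, while no menu earns more than $Z(\mathrm{sim}(H)+20)$. Here $Z$ normalizes the prior. The theorem then follows from Lemma 5.2 after rescaling $\gamma$.

Assume that $K$ is large, and let $I$ be a maximum independent set. Put $S_j=\lambda K^j$ for $0\le j\le K$, where $\lambda=2^{-\mathrm{poly}(K)}$ is small enough that $S_K\le K^{-2}$. Rewards and costs can be scaled down together at the end.

**Setting (ii).** Action $i\in\{0,\dots,K\}$ surely yields reward $i$, so $F$ is the identity matrix and is TP2. Type $j$ has probability $Z/S_j$. His surplus is $S_j$ on $\Gamma[j]$ and $0$ elsewhere. Setting price $S_i$ on each $i\in I$, and price $2S_K$ on every other nonzero action, earns at least $Z|I|$.

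Conversely, if type $j$ pays more than $S_j/K$, he takes some $i\in\Gamma[j]$ at a price of at most $S_j$. Every $j'>j$ with $i\in\Gamma[j']$ then pays at most $S_j\le S_{j'}/K$. So the types that pay more than $S_j/K$ give a semi-induced matching, and $U\le Z(\mathrm{sim}(H)+1)$.

**A common construction for (i), (iii) and (iv).** Each action has a *size* $s$, expected reward $s$ and effort $s+s^2$. There is a null action of size $0$. There are also actions $(0,i)$ for $i\in[K]$, and $(j,i)$ for $j\in[K]$ and $i\in\Gamma[j]$. Action $(j,i)$ belongs to *group* $j$ and has size $S_j(1+i/K^2)$.

Type $j\in[K]$ has unit cost $\theta_j=1/(1+2S_j)$ and probability $Z/S_j^2$. His surplus at size $s$ is $\theta_j(2S_js-s^2)$. This lies in $[(1-1/K)S_j^2,S_j^2]$ on group $j$, lies in $[0,4S_j^2/K]$ on smaller actions, and is negative on larger ones.

The virtual cost of type $j$ exceeds $\theta_j$ by
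$$(\theta_j-\theta_{j+1})\sum_{j'>j}\mu_{j'}/\mu_j\le4S_j/K,$$
whereas $\theta_{j-1}-\theta_j\ge S_j$. Virtual costs therefore increase with unit costs, so the prior is regular.

*Lower bound.* Suppose that a contract gives the null action price $0$ and gives each action $(j,i)$ price $z_is$, where
$$z_i\in[S_i/3,S_i/2]\ \text{ for }i\in I,\qquad z_i\ge S_K\ \text{ for }i\notin I.\tag{9}$$
Type $j\in I$ gets utility at least $S_j^2/4$ from $(j,j)$. He gets at most $0$ from the rest of group $j$, and at most $4S_j^2/K$ elsewhere. So he takes $(j,j)$ and pays at least $S_j^2/3$. All prices are nonnegative, and hence $U\ge Z|I|/3$.

*Upper bound.* Suppose that every allowed contract has prices $q$ with the following property, for all $1\le j<j'$ and $i\in\Gamma[j]\cap\Gamma[j']$:
$$q(j,i)\le S_j^2\ \text{ and }\ q(0,i)\ge-S_j^2\quad\Longrightarrow\quad q(j',i)\le19S_{j'}^2/K.\tag{10}$$

Fix a menu, and call type $j$ *profitable* if he pays more than $20S_j^2/K$. His utility is nonnegative, so he takes some action $(j,i)$ at a price of at most $S_j^2$. His utility is also at most $S_j^2$, and he could take $(0,i)$ under the same contract. Thus $q(0,i)\ge-S_j^2$.

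By (10), every $j'>j$ with $i\in\Gamma[j']$ can secure utility at least $(1-20/K)S_{j'}^2$, so $j'$ is not profitable. The profitable types therefore give a semi-induced matching, and $U\le Z(\mathrm{sim}(H)+20)$.

Property (10) holds for all real contracts if, for each fixed $i$, the outcome distribution is affine in $s$. Indeed, prices are then affine in $s$. Even with $2S_j^2$ in place of $S_j^2$ in both hypotheses, their slope is at most $8S_j$. This gives
$$q(j',i)\le2S_j^2+16S_jS_{j'}\le18S_{j'}^2/K.\tag{11}$$

It remains to specify $F$. In all three settings, the null action surely yields outcome $0$, whose reward is $0$.

**Setting (i).** Let $\eta=K^{-K-2}$ and $E_{i,k}=\eta+(1-K\eta)\mathbf 1[i=k]$. For $k\in[K]$, set $r_k-r_{k-1}=\eta^{-k}$. Action $(j,i)$ of size $s$ yields an outcome of at least $k$ with probability $s\eta^kE_{i,k}$. These probabilities are nonincreasing in $k$, are linear in $s$, and give expected reward $s$.

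The monotone contract with shares $x$ has $z=Ex$. Taking $x_i=2S_i/5$ on $I$ and $x_i=2S_K$ elsewhere gives (9).

**Settings (iii) and (iv).** Besides outcome $0$, take $M=3(K+n-1)$ outcomes of reward $1$. Let $D^i$ for $i\in[K]$, and $D^a$ for each non-null action $a$, be copies of $(1,-2,1)$ on disjoint consecutive triples of these outcomes. Let $e_k=(2k-M-1)/(4M)$. The all-ones vector, $e$ and the vectors $D$ are pairwise orthogonal.

For $a=(j,i)$ of size $s$, set $F_{a,0}=1-s$ and
$$F_{a,k}=\frac sM\Big(1-\frac{S_0}{s}e_k+\eta D^i_k+\eta'D^a_k\Big)\qquad\text{for }k\in[M].$$

If $\eta=\eta'=0$, the likelihood ratio of sizes $s'>s>0$ at outcome $k\ge1$ is $1+(s'-s)/(s-S_0e_k)$. It exceeds $1$, strictly increases with $k$, and does not depend on $\lambda$. The ratio at outcome $0$ is below $1$. So MLRP holds whenever $0\le\eta'\le\eta$, for some $\eta=2^{-\mathrm{poly}(K)}$ chosen independently of $\lambda$.

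Let $z_i=S_i/2$ on $I$ and $z_i=S_K$ elsewhere. The contract
$$p_0=0,\qquad p_k=1-\sum_i\frac{Mz_i}{6\eta}D^i_k$$
gives (9). It is nonnegative once $\lambda$ is small enough that $MS_K\le3\eta$.

For (iv), take $\eta'=0$. The distributions are affine in $s$ for each $i$, so (10) holds.

For (iii), take $\eta'=S_0^2/8$. Each $D^a$ has nonzero inner product with row $a$ only, so $F$ has rank $n$. Relative to $\eta'=0$, every entry of $F$ changes by a factor within $1\pm4\eta'$. The same is then true of every expected payment under a nonnegative contract.

Each inequality in (10) and (11) compares an expected payment with a threshold in $[0,1]$. Passing between the two matrices therefore moves the threshold by at most $8\eta'=S_0^2$. The hypotheses of (10) for the perturbed matrix thus imply the doubled hypotheses for $\eta'=0$. Passing (11) back to the perturbed matrix gives the conclusion of (10). ∎
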